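\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Xs}{\mathcal X_\star}
\newcommand{\Ys}{\mathcal Y_\star}
\newcommand{\Ss}{\mathcal S_\star}
\newcommand{\Zs}{\mathcal Z_\star}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bs}{\bar s}
\newcommand{\bz}{\bar z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\err}{err}

\title{A Necessary and Sufficient Condition for the Local Linear Convergence of Operator Splitting Methods for Conic Programming}
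\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The primal-dual hybrid gradient method (PDHG) and the alternating direction method of multipliers (ADMM) are known to converge linearly near a strictly complementary solution of a conic program whose complementary faces have the quadratic facial violation property. We replace both hypotheses by a necessary and sufficient condition. Let the cone be a product of semialgebraic cones and cones of dimension at most three; this covers all products of polyhedral, second-order, semidefinite, exponential and power cones. Then either method converges linearly near a relative-interior solution if and only if the primal and the dual program each have quadratic growth. For an arbitrary closed convex cone, quadratic growth remains necessary, and it gives the rate $\exp(-\Omega(k^{1/3}))$. A cone in $\R^4$ attains this rate, so both the exponent $1/3$ and the dimension three are optimal. We also treat growth of higher order and convex composite problems.
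\end{abstract}

\section{Introduction}

Let $A:\mathbf E\to\mathbf F$ be a linear map between Euclidean spaces, and let $\K\subset\mathbf E$ be a closed convex cone with dual cone $\K^*$. We study the conic programs
\begin{align}
&\min\ \ip cx\quad\text{s.t.}\quad Ax=b,\ \ x\in\K, \tag{P}\label{P}\\
&\max\ -\ip by\quad\text{s.t.}\quad c+A^\top y\in\K^*. \tag{D}\label{D}
\end{align}
Their KKT points are the zeros of the saddle-point mapping
\[
\F(x,y)=\big(c+A^\top y+N_\K(x),\ b-Ax\big),
\]
where $N_\K$ is the normal cone. We assume throughout that the zero set $\Zs=\Xs\times\Ys$ is nonempty.

PDHG \cite{CP} and ADMM \cite{GM} are sublinear in the worst case, but their final phase is often linear. For semidefinite programming (SDP), this was explained under strict complementarity by Kang, Jiang and Yang \cite{KJY} for ADMM and by Jiang \cite{Jiang} for PDHG; see \cite{LHLGY} for quadratic objectives. Ding, Lu and Yang \cite{DLY} treat general cones. Their main theorem gives local linear convergence under two hypotheses: strict complementarity (SC), and quadratic facial violation (QFV) of both complementary faces. SC can fail for SDP, and QFV can fail for the power cone. Later work obtains linear rates from arbitrary starting points, for Boolean moment relaxations \cite{Kang} and for a Bregman variant of PDHG \cite{DY}, but still requires a strictly complementary solution to exist.

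Without SC, unique solutions can be handled by second-order conditions when the cone is semidefinite or, more generally, $C^2$-cone reducible \cite{HSZ,DSZ,Jiang}. A condition that makes sense for every cone and every solution set is quadratic growth of \eqref{P} and \eqref{D} separately. It is the usual hypothesis for augmented Lagrangian methods \cite{CST,LDZ}. Splitting methods, however, are analyzed through metric subregularity of $\F$, which is known to be more demanding \cite{CST}. Li and Li \cite{LL} pass from primal and dual error bounds to metric subregularity under additional comparisons between residuals. This leads to the following question:
\begin{center}
\emph{Does quadratic growth of the two programs, on its own,\\ decide whether PDHG and ADMM converge linearly?}
\end{center}

\paragraph{Our contribution}
We answer this question near the relative interior $\ri\Zs$ of the solution set. This set is never empty, and it contains every strictly complementary solution.
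\begin{itemize}
\item \textbf{An exact condition for linear convergence.} Theorem~\ref{thm:main} and Proposition~\ref{prop:cones} give the following.
\begin{thm*}[Informal]
Let $\K$ be a product of semialgebraic cones and cones of dimension at most three, and let $\bz\in\ri\Zs$. Then PDHG and ADMM converge linearly near $\bz$ if and only if \eqref{P} and \eqref{D} have quadratic growth at $\bz$.
\end{thm*}
We assume no SC, QFV, uniqueness, Slater condition or cone reducibility. The equivalence also holds for any cone whose primal face has QFV, so it contains the main theorem of \cite{DLY}. For semialgebraic cones, failure of quadratic growth forces a polynomial lower bound on the worst-case error.

\item \textbf{The optimal statement for all cones.} For every closed convex cone, quadratic growth implies metric subregularity up to one logarithm (Proposition~\ref{prop:eb}), and hence the rate $\exp(-\Omega(k^{1/3}))$. Theorem~\ref{thm:example} gives a program in $\R^4$ with quadratic growth, SC and a unique solution on which both methods have the rate $\exp(-\Theta(k^{1/3}))$.

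\item \textbf{Extensions.} For every cone and every $m>2$, growth of order $m$ is equivalent to the rate $O(k^{-1/(m-2)})$ for a restarted Halpern scheme (Theorem~\ref{thm:restart}). The equivalence between quadratic growth and metric subregularity extends to semialgebraic composite problems with bounded solution sets (Corollary~\ref{cor:composite}).
\end{itemize}

\paragraph{Paper organization}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:eb} proves the error bounds, and Section~\ref{sec:rates} turns them into rates. Section~\ref{sec:sharp} shows that the remaining hypotheses cannot be removed. Section~\ref{sec:composite} treats composite problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notions and notation}
We write $z=(x,y)$, $p_\star$ for the optimal value, and $\Ss=c+A^\top\Ys$ for the set of optimal slacks. The reference solution is $\bz=(\bx,\by)$, with slack $\bs=c+A^\top\by$. The orthogonal projection of $\xi$ onto a subspace $W$ is $\xi_W$. We write $f\lesssim g$ if $f\le Cg$, where $C$ depends only on the problem, on $\bz$, on the parameters of the method, and on the constants in the hypotheses. The mapping $\F$ is \emph{metrically subregular} at $\bz$ if $\dist(z,\Zs)\lesssim\|w\|$ for all $z$ near $\bz$ and $w\in\F(z)$.

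We use one standard fact about semialgebraic functions \cite{BCR}. As $\lambda\downarrow0$, such a function is eventually zero or asymptotic to a nonzero multiple of a power of $\lambda$. Hence
\begin{equation}\label{eq:puiseux}
\varphi\text{ semialgebraic},\quad\liminf_{\lambda\downarrow0}|\varphi(\lambda)|=0\quad\Longrightarrow\quad\varphi(\lambda)=O(\lambda^\nu)\text{ for some }\nu>0 .
\end{equation}

\paragraph{Quadratic growth}
The backward errors of $x\in\K$ and $y\in\mathbf F$ are
\[
\err_P(x)=|\ip cx-p_\star|+\|Ax-b\|,\qquad \err_D(y)=|\ip by+p_\star|+\dist(c+A^\top y,\K^*),
\]
and $\err(z)$ denotes their sum. Bounds of the following form are standard \cite{Sturm,DU,LDZ}.

\begin{mydef}[Growth]\label{def:growth}
Let $m\ge2$. The programs \eqref{P} and \eqref{D} have \emph{growth of order $m$} at $\bz$ if
\begin{equation}\label{eq:growth}
\dist^m(x,\Xs)\lesssim\err_P(x),\qquad \dist^m(y,\Ys)\lesssim\err_D(y)
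\end{equation}
for all $x\in\K$ near $\bx$ and all $y$ near $\by$. The case $m=2$ is \emph{quadratic growth}.
\end{mydef}

\begin{rem}[Feasible points]\label{rem:feasible}
If $\Zs$ is bounded, it suffices to check \eqref{eq:growth} at feasible points, where it is the usual growth of the objective. Indeed, boundedness of $\Ys$ gives $b\in\operatorname{int}A(\K)$ by separation. So for a fixed $\delta>0$ and each infeasible $x\in\K$ near $\bx$, there is $x'\in\K$ with $\|x'\|\lesssim1$ and $Ax'-b=-\delta(Ax-b)/\|Ax-b\|$. The segment $[x,x']$ contains a feasible point within $O(\|Ax-b\|)$ of $x$. The dual argument is the same, with $c\in\operatorname{int}(\K^*+\operatorname{range}A^\top)$.
\end{rem}

\paragraph{Strict complementarity and quadratic facial violation}
Let $\mathcal C=\K\cap\bs^\perp$ and $\mathcal C'=\K^*\cap\bx^\perp$. Following \cite{DLY}, SC means that $\bx\in\ri\mathcal C$ and $\bs\in\ri\mathcal C'$. The face $\mathcal C$ has QFV if $\dist^2(x,\mathcal C)\lesssim\ip\bs x$ on each bounded subset of $\K$, and likewise for $\mathcal C'$.

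\paragraph{Untwisted cones}
The next condition concerns the cone and not the map $A$. It says that if $\K$ is flat to second order in two opposite directions, then it has chords that are closely aligned with them.

\begin{mydef}[Untwisted cone]\label{def:untwisted}
Let $\bx\in\K$, $\bs\in\K^*$ and $\ip\bx\bs=0$. Given $\zeta\in\mathbf E$ and positive numbers $\lambda_k\to0$, a \emph{flat pair} for $(\zeta,\lambda_k)$ consists of two sequences $\xi_k^\pm\in\K-\bx$ with
\[
\xi_k^\pm/\lambda_k\to\pm\zeta,\qquad\ip\bs{\xi_k^\pm}=o(\lambda_k^2).
\]
The cone $\K$ is \emph{untwisted} at $(\bx,\bs)$ if every $(\zeta,\lambda_k)$ that has a flat pair also has one with
\begin{equation}\label{eq:chord}
\dist(\xi_k^+-\xi_k^-,\R\zeta)=o\big(\lambda_k/\log(1/\lambda_k)\big).
\end{equation}
\end{mydef}

\section{Error bounds from growth and presence of untwisted cones}\label{sec:eb}

In this section we combine the two separate bounds \eqref{eq:growth} into one error bound for $\F$. We then verify Definition~\ref{def:untwisted} for the cones of interest. Put
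\[
\gamma=\frac1{m-1},\qquad \omega(r)=\begin{cases}r^\gamma,&m>2,\\ r\log(e+1/r),&m=2,\end{cases}\qquad\omega(0)=0 .
\]

\begin{prop}[Error bounds]\label{prop:eb}
Let $\K$ be any closed convex cone, and suppose that growth of order $m$ holds at $\bz\in\ri\Zs$. Then, for all $z$ near $\bz$ and all sufficiently small $w\in\F(z)$,
\begin{equation}\label{eq:eb}
\ip w{z-\bz}\lesssim\|w\|^{1+\gamma},\qquad\dist(z,\Zs)\lesssim\omega(\|w\|).
\end{equation}
If $m=2$ and $\K$ is untwisted at $(\bx,\bs)$, then $\F$ is metrically subregular at $\bz$.
\end{prop}

The proof has three steps. First, dual growth produces cheap points of $\K$ with a prescribed infeasibility. This is a form of the classical duality between growth and smoothness. Second, we cancel an infeasibility $u$ against $-2u$, then $-2u$ against $4u$, and so on, and we apply primal growth at each scale. This follows Zygmund's argument that a bound on second differences gives the modulus of continuity $r\log(1/r)$ \cite{Zygmund}. Third, we use the resulting logarithmic bound to correct the chords in \eqref{eq:chord}, which removes the logarithm.

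\subsection{Proof of Proposition \ref{prop:eb}}

Let $N=\ker A$ and define
\[
U=\spn(\Xs-\bx),\quad U'=N\cap U^\perp,\qquad V=\spn(\Ss-\bs),\quad V'=N^\perp\cap V^\perp .
\]
Then $N=U\oplus U'$, $N^\perp=V\oplus V'$, $\bs\perp U$ and $\bx\perp V$. Since $\bz\in\ri\Zs$, the set $\Xs$ agrees with $\bx+U$ near $\bx$, and $\Ss$ agrees with $\bs+V$ near $\bs$. Since $\Ys$ is the full preimage of $\Ss$, the distances $\dist(y,\Ys)$ and $\dist(c+A^\top y,\Ss)$ agree up to constant factors. We also have
\begin{equation}\label{eq:values}
\ip cx-p_\star=\ip\bs{x-\bx}-\ip\by{Ax-b},\qquad\ip by+p_\star=\ip\bx{A^\top(y-\by)}.
\end{equation}
For $\xi\in\K-\bx$ and $\eta\in\K^*-\bs$, the numbers $\ip\bs\xi$ and $\ip\bx\eta$ are nonnegative, and
\begin{equation}\label{eq:pair}
\ip\bs\xi+\ip\bx\eta+\ip\xi\eta=\ip{\bx+\xi}{\bs+\eta}\ge0 .
\end{equation}
The \emph{mirror} of a statement is obtained by exchanging $(\K,\bx,N,U,U')$ and $(\K^*,\bs,N^\perp,V,V')$.

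\begin{lem}\label{lem:basic}
The following statements and their mirrors hold for $\xi$ in any fixed bounded set.
\begin{enumerate}
\item[(a)] If $\xi\in\K-\bx$, then $\|\xi_V\|\lesssim\ip\bs\xi$.
\item[(b)] If $\xi\in\K-\bx$, then $\theta\xi_{U^\perp}\in\K-\bx$, where $\theta\in(0,1)$ is a constant.
\item[(c)] $\|\xi_{U^\perp}\|^m\lesssim|\ip\bs\xi|+\|\xi_{N^\perp}\|+\dist(\bx+\xi,\K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For all $v\in V$ of a fixed small norm, $\bs-v\in\Ss$, and so $\ip{\bs-v}\xi\ge0$.

(b) We have $\bx+\theta\xi_{U^\perp}=\theta(\bx+\xi)+(1-\theta)(\bx-\frac\theta{1-\theta}\xi_U)$. The last point lies in $\Xs$ when $\theta$ is small. The mirrors of (a) and (b) have the same proofs.

(c) For small $\xi\in\K-\bx$, use $\|\xi_{U^\perp}\|\le\dist(\bx+\xi,\Xs)$, primal growth and \eqref{eq:values}. For an arbitrary small $\xi$, first project $\bx+\xi$ onto $\K$. The bound extends to bounded sets by scaling, because its left side is homogeneous, while its right side is convex and vanishes at $0$. For the mirror, dual growth and \eqref{eq:values} cover small $\eta=A^\top(y-\by)\in N^\perp$. Project an arbitrary small $\eta$ onto $N^\perp$, and then scale as before.
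\end{proof}

The next two lemmas use only Lemma~\ref{lem:basic} and its mirror, so their mirrors hold too.

\begin{lem}[Prescribed infeasibility]\label{lem:correct}
For each $u\in V'$ there is $\Gamma(u)\in(\K-\bx)\cap U^\perp$ such that
\[
\|\Gamma(u)\|\lesssim1,\qquad\ip\bs{\Gamma(u)}+\|\Gamma(u)_{N^\perp}-u\|\lesssim\|u\|^{1+\gamma}.
\]
\end{lem}

\begin{proof}
Let $R=2\|\bx\|+1$. The minimum of $\ip sx$ over $x\in\K$ with $\|x\|\le R$ is $-R\dist(s,\K^*)$. So the minimax theorem gives
\begin{multline*}
\min_{x\in\K,\ \|x\|\le R}\ \ip\bs x+\|(x-\bx)_{N^\perp}-u\|\\
=\max_{\eta\in N^\perp,\ \|\eta\|\le1}\ -R\dist(\bs+\eta,\K^*)-\ip\bx\eta-\ip u\eta .
\end{multline*}
Since $\ip\bx\eta=\ip\bx{\bs+\eta}\ge-\|\bx\|\dist(\bs+\eta,\K^*)$, the mirror of Lemma~\ref{lem:basic}(c) yields
\[
R\dist(\bs+\eta,\K^*)+\ip\bx\eta\ \ge\ \dist(\bs+\eta,\K^*)+|\ip\bx\eta|\ \ge\ \sigma\|\eta_{V'}\|^m
\]
for some $\sigma>0$. The maximum is therefore at most $\sup_{t\ge0}(\|u\|t-\sigma t^m)\lesssim\|u\|^{1+\gamma}$. Let $x$ be a minimizer for $u/\theta$, with $\theta$ from Lemma~\ref{lem:basic}(b), and set $\Gamma(u)=\theta(x-\bx)_{U^\perp}$.
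\end{proof}

\begin{lem}[Doubling]\label{lem:double}
Let $0<r\le1$. If $\xi\in\K-\bx$ satisfies $\|\xi\|\lesssim1$, $\ip\bs\xi\lesssim r^{1+\gamma}$ and $\|\xi_{N^\perp}\|\lesssim r$, then $\|\xi_{U^\perp}\|\lesssim\omega(r)$.
\end{lem}

\begin{proof}
Let $u=\xi_{V'}$ and $J=\lceil\log_2(1/r)\rceil$. Put $\xi_0=\xi$ and $\xi_j=\Gamma((-2)^ju)$ for $1\le j\le J$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:correct},
\[
\ip\bs{\xi_j}+\|(\xi_j)_{N^\perp}-(-2)^ju\|\lesssim(2^jr)^{1+\gamma}\qquad(0\le j\le J).
\]
The multiples of $u$ cancel in the convex combination $(2\xi_j+\xi_{j+1})/3\in\K-\bx$. As $(1+\gamma)/m=\gamma$, Lemma~\ref{lem:basic}(c) gives $\|(2\xi_j+\xi_{j+1})_{U^\perp}\|\lesssim(2^jr)^\gamma$. Hence
\[
2^{-j}\|(\xi_j)_{U^\perp}\|\le2^{-j-1}\|(\xi_{j+1})_{U^\perp}\|+O\big(2^{-j(1-\gamma)}r^\gamma\big).
\]
Summing over $j<J$ gives $\|\xi_{U^\perp}\|\lesssim r+r^\gamma\sum_{j<J}2^{-j(1-\gamma)}\lesssim\omega(r)$.
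\end{proof}

\begin{lem}[Removing the logarithm]\label{lem:nolog}
If $m=2$ and $\K$ is untwisted at $(\bx,\bs)$, then Lemma~\ref{lem:double} and its mirror hold with $r$ in place of $\omega(r)$.
\end{lem}

\begin{proof}
Suppose that the primal statement fails. By Lemma~\ref{lem:basic}(b), there are $r_k>0$ and bounded $\xi_k\in(\K-\bx)\cap U^\perp$ such that
\[
\ip\bs{\xi_k}\lesssim r_k^2,\qquad\|(\xi_k)_{N^\perp}\|\lesssim r_k,\qquad r_k=o(\lambda_k),\quad\text{where }\lambda_k=\|\xi_k\| .
\]
Then $r_k\to0$, and $\lambda_k\to0$ by Lemma~\ref{lem:double}. Along a subsequence, $\xi_k/\lambda_k$ tends to a unit vector $\zeta\in U'$. Let $\xi_k'=\Gamma(-(\xi_k)_{V'})$. Lemma~\ref{lem:basic}(a),(c), applied to the midpoint of $\xi_k$ and $\xi_k'$, gives $\|\xi_k+\xi_k'\|\lesssim r_k$. Thus $(\xi_k,\xi_k')$ is a flat pair for $(\zeta,\lambda_k)$.

Choose a flat pair $\xi_k^\pm$ that satisfies \eqref{eq:chord}, and let $u_k^\pm=(\xi_k^\pm)_{V'}$. Since $\zeta_{V'}=0$,
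\[
u_k^\pm=o(\lambda_k),\qquad u_k^+-u_k^-=o\big(\lambda_k/\log(1/\lambda_k)\big).
\]
Put $\chi_k=\Gamma(-u_k^+)$ and $\chi_k'=\Gamma(u_k^+-u_k^-)$. By Lemma~\ref{lem:double},
\[
\|\chi_k'\|\lesssim\omega(\|u_k^+-u_k^-\|)=o(\lambda_k).
\]
Now consider the points $(\xi_k^++\chi_k)/2$ and $(\xi_k^-+\chi_k+\chi_k')/3$ of $\K-\bx$. For each of them, the inner product with $\bs$ and the component in $N^\perp$ are $o(\lambda_k^2)$, by Lemmas~\ref{lem:basic}(a) and~\ref{lem:correct}. By Lemma~\ref{lem:basic}(c), their components in $U^\perp$ are $o(\lambda_k)$. Eliminating $\chi_k$ gives $(\xi_k^+-\xi_k^--\chi_k')_{U^\perp}=o(\lambda_k)$. Dividing by $\lambda_k$, we get $2\zeta=0$, a contradiction.

For the mirror, let $\eta\in\K^*-\bs$ be bounded, with $\ip\bx\eta\lesssim r^2$ and $\|\eta_N\|\lesssim r$. It suffices to show $\|\eta_{V'}\|\lesssim r$, and we may assume $\eta_{V'}\ne0$. Let $u=-r\eta_{V'}/\|\eta_{V'}\|$. The primal statement gives $\|\Gamma(u)\|\lesssim r$. By \eqref{eq:pair},
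\[
0\le\ip\bs{\Gamma(u)}+\ip\bx\eta+\ip{\Gamma(u)}{\eta_N}+\ip{\Gamma(u)_{N^\perp}-u}\eta+\ip u\eta\le O(r^2)-r\|\eta_{V'}\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eb}]
Write $w=(c+A^\top y-s,\ b-Ax)$ with $s\in\K^*\cap x^\perp$, and take any $r\in(0,1]$ with $r\ge\|w\|$. The vectors $\xi=x-\bx$ and $\eta=s-\bs$ are small, and $\|\xi_{N^\perp}\|+\|\eta_N\|\lesssim r$. Expanding the inner product and using \eqref{eq:pair}, we obtain
\begin{equation}\label{eq:gap}
g:=\ip w{z-\bz}=-\ip\xi\eta=\ip\bs\xi+\ip\bx\eta .
\end{equation}
With $u=\xi_{V'}$ and $v=\eta_{U'}$, this reads
\[
g=-\ip\xi{\eta_U}-\ip{\xi_V}\eta-\ip\xi v-\ip u\eta .
\]
By Lemma~\ref{lem:basic}(a) and its mirror, the first two terms are $O((\|\xi\|+\|\eta\|)g)$. So their sum is at most $g/2$.

Let $\xi'=\Gamma(-u)$, and let $\eta'$ be given by the mirror of Lemma~\ref{lem:correct} for $-v$. Put $t=g+r^{1+\gamma}$. Applying Lemma~\ref{lem:basic} at the midpoints gives
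\[
\|(\xi+\xi')_{U'}\|+\|(\eta+\eta')_{V'}\|\lesssim t^{1/m}.
\]
Therefore $g/2\le\ip{\xi'}v+\ip u{\eta'}+O(rt^{1/m})$. The vectors $\xi',\eta'$ are bounded, with $\xi'_{N^\perp}=-u+O(r^{1+\gamma})$ and $\eta'_N=-v+O(r^{1+\gamma})$. By \eqref{eq:pair},
\[
\ip{\xi'}v+\ip u{\eta'}=-\ip{\xi'}{\eta'}+O(r^{1+\gamma})\le\ip\bs{\xi'}+\ip\bx{\eta'}+O(r^{1+\gamma})\lesssim r^{1+\gamma}.
\]
Thus $t\lesssim r^{1+\gamma}+rt^{1/m}$, which implies $t\lesssim r^{1+\gamma}$. This proves the first bound in \eqref{eq:eb}.

By \eqref{eq:gap}, Lemma~\ref{lem:double} now applies to $\xi$, and its mirror applies to $\eta$. Hence
\[
\dist(z,\Zs)\lesssim\|\xi_{U^\perp}\|+\|\eta_{V^\perp}\|+r\lesssim\omega(r).
\]
If $m=2$ and $\K$ is untwisted, Lemma~\ref{lem:nolog} replaces $\omega(r)$ by $r$. This gives metric subregularity, since the required bound is trivial when $w$ is not small.
\end{proof}

\subsection{Presence of untwisted cones}

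\begin{prop}\label{prop:cones}
The cone $\K$ is untwisted at $(\bx,\bs)$ in each of the following cases:
\begin{enumerate}
\item $\K$ is semialgebraic;
\item the face $\mathcal C=\K\cap\bs^\perp$ has QFV;
\item $\dim\K\le3$.
\end{enumerate}
The property is also preserved by finite Cartesian products.
\end{prop}

\begin{proof}
Let $\xi_k^\pm$ be a flat pair for $(\zeta,\lambda_k)$. Then $\ip\bs\zeta=0$. If $\zeta\in\R\bx$, the pair $\pm\lambda_k\zeta$ satisfies \eqref{eq:chord} and is flat for large $k$. So in the first three cases we assume $\zeta\notin\R\bx$.

\emph{1. Semialgebraic cones.} The functions
\[
\varphi_\pm(\lambda)=\inf\big\{\|\xi/\lambda\mp\zeta\|+\ip\bs\xi/\lambda^2:\ \xi\in\K-\bx\big\}
\]
are semialgebraic and tend to zero along $\lambda_k$. By \eqref{eq:puiseux}, there is a flat pair of the form $\pm\lambda_k\zeta+O(\lambda_k^{1+\nu})$.

\emph{2. Faces with QFV.} By QFV, the points $\bx\pm\lambda_k\zeta$ lie within $o(\lambda_k)$ of $\mathcal C$. In particular $\zeta\in\spn\mathcal C$. Fix $h\in\ri\mathcal C$. Since $\mathcal C$ is a convex cone, there are $\delta_k=o(\lambda_k)$ with $\bx\pm\lambda_k\zeta+\delta_kh\in\mathcal C$. The pair $\pm\lambda_k\zeta+\delta_kh$ is flat, and its difference lies in $\R\zeta$.

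\emph{3. Dimension at most three.} Work in $\spn\K$, and replace $\bs$ by its projection onto this space. If $\dim\K\le2$ or $\K$ contains a line, then $\K$ is polyhedral and case~1 applies. If $\bs=0$, case~2 applies. Otherwise $\bx\neq0$, since $\bx=0$ would give $\pm\zeta\in\K$ and so $\zeta=0$. Choose $h$ with $\ip\bs h=1$. In the basis $(\bx,\zeta,h)$,
\[
\bx+\xi_k^\pm=a_k^\pm\bx+\mu_k^\pm\zeta+\delta_k^\pm h,\qquad a_k^\pm\to1,\quad\mu_k^\pm/\lambda_k\to\pm1,\quad\delta_k^\pm=\ip\bs{\xi_k^\pm}=o(\lambda_k^2).
\]
Then $(\mu_k^\pm\zeta+\delta_k^\pm h)/a_k^\pm$ is a flat pair within $o(\lambda_k^2)$ of $\R\zeta$.

\emph{Cartesian products.} The blocks contribute nonnegative terms to $\ip\bs{\xi_k^\pm}$, so each block of a flat pair is flat. In a block with $\zeta_i=0$, take the zero pair. In every other block, take a flat pair whose difference is $\mu_{ik}\zeta_i+o(\lambda_k/\log(1/\lambda_k))$. Necessarily $\mu_{ik}/\lambda_k\to2$. Multiply the pair in block $i$ by $\min_j\mu_{jk}/\mu_{ik}$, which is at most $1$ and tends to $1$. The result is a flat pair satisfying \eqref{eq:chord}.
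\end{proof}

\section{Local linear convergence and acceleration}\label{sec:rates}

\paragraph{PDHG and ADMM}
After eliminating the auxiliary variable of ADMM, both methods iterate $z^k=Tz^{k-1}$, where $T(x,y)=(x^+,y^+)$ is given by
\[
x^+=\operatorname{proj}_\K\big(x-\alpha(c+A^\top y)\big),\qquad y^+=y+G^{-1}\big(A(2x^+-x)-b\big)
\]
with $\alpha>0$. PDHG has $G=\alpha^{-1}I$, and we assume $\alpha\|A\|<1$. ADMM on \eqref{D} with penalty $\alpha$ has $G=\alpha AA^\top$, and for this method we assume that $A$ is surjective. As in \cite{LY,DLY}, we use the unified form
\begin{equation}\label{eq:osm}
P(z-Tz)\in\F(Tz),\qquad P=\begin{bmatrix}\alpha^{-1}I&-A^\top\\-A&G\end{bmatrix}\succeq0 .
\end{equation}

\begin{thm}[Characterization of local linear convergence]\label{thm:main}
Let $\bz\in\ri\Zs$, and consider either method.
\begin{enumerate}
\item[(a)] If $\K$ is untwisted at $(\bx,\bs)$, the following are equivalent:
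\begin{enumerate}
\item[(i)] \eqref{P} and \eqref{D} have quadratic growth at $\bz$;
\item[(ii)] $\F$ is metrically subregular at $\bz$;
\item[(iii)] there is $\theta\in(0,1)$ such that $\dist(z^k,\Zs)\lesssim\theta^k\dist(z^0,\Zs)$ for all $k$ and all $z^0$ near $\bz$.
\end{enumerate}
\item[(b)] For every closed convex cone, (iii) implies (i). Moreover, (i) implies that there is $\sigma>0$ such that $\dist(z^k,\Zs)\lesssim\exp(-\sigma k^{1/3})$ for all $k$ and all $z^0$ near $\bz$.
\item[(c)] If $\K$ is semialgebraic and (i) fails, then for every $r>0$ there are $\sigma,\mu>0$ such that
\[
\sup_{\|z^0-\bz\|\le r}\dist(z^k,\Zs)\ge\sigma k^{-\mu}\qquad(k\ge1).
\]
\end{enumerate}
The upper bounds also hold for the distance from $z^k$ to the limit of the sequence.
\end{thm}

\begin{rem}[The theorem of \cite{DLY} is a special case]
Assume SC and QFV of both faces. Then $\K$ is untwisted by Proposition~\ref{prop:cones}. Also $\bz\in\ri\Zs$, because $\Xs$ and $\Ss$ are affine sections of $\mathcal C$ and $\mathcal C'$. Near $\bx$, the set $\Xs$ agrees with $\{x\in\spn\mathcal C:Ax=b\}$. So for $x\in\K$ near $\bx$,
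\[
\dist(x,\Xs)\lesssim\|Ax-b\|+\dist(x,\mathcal C)\lesssim\err_P(x)^{1/2}.
\]
The dual bound follows in the same way after projecting $c+A^\top y$ onto $\K^*$. Hence (i) holds, and so does (iii).
\end{rem}

\begin{rem}[Neither SC nor QFV is necessary]
Consider minimizing $X_{22}$ over $(X,t)\in\mathbb S^2_+\times\R_+$ subject to $X_{11}=1$ and $X_{12}=t$. The dual minimizes $y_1$ subject to $y_1\ge y_2^2/4$ and $y_2\le0$. At the unique solution, both $t$ and its slack vanish, so SC fails.

Next consider minimizing $x_2$ subject to $x_1=1$ and $x_3=0$ over the power cone $x_1^px_2^{1-p}\ge|x_3|$, with $1/2<p<1$. The points $(1,\epsilon,\epsilon^{1-p})$ show that QFV fails. The dual minimizes $y_1$ subject to $|y_2|\le C_py_1^p$ for a constant $C_p$.

Both programs have quadratic growth by Remark~\ref{rem:feasible}. So does their direct sum, where SC and QFV fail together.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

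We first collect some facts about one step. Write $\|z\|_P^2=\ip z{Pz}$, and let $\dist_P$ be the associated distance. For all $z,z'$,
\begin{equation}\label{eq:norm}
\|z-z'\|\lesssim\|z-z'\|_P+\|A(x-x')\| .
\end{equation}
For PDHG this holds because $P\succ0$. For ADMM, $\|z\|_P^2=\alpha^{-1}\|x-\alpha A^\top y\|^2$. This controls $x_N$, the vector $Ax$ controls $x_{N^\perp}$, and $A^\top$ is injective.

By \eqref{eq:osm} and monotonicity of $\F$,
\begin{equation}\label{eq:firm}
\|Tz-Tz'\|_P^2+\|(z-Tz)-(z'-Tz')\|_P^2\le\|z-z'\|_P^2 .
\end{equation}
With $z^+=Tz$ and $w=P(z-z^+)$, we also have the identity
\begin{equation}\label{eq:three}
\|z-z'\|_P^2=\|z^+-z'\|_P^2+\|z-z^+\|_P^2+2\ip w{z^+-z'} .
\end{equation}
The last term is nonnegative for $z'\in\Zs$. Since $\|Ax^+-b\|\le\|w\|\lesssim\|z-z^+\|_P$, it follows from \eqref{eq:norm} that
\begin{equation}\label{eq:retain}
\|Tz-z'\|\lesssim\|z-z'\|_P\qquad(z'\in\Zs).
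\end{equation}
Finally, let $x^0\in\K$. The definitions of $\F$ and $N_\K$ give
\begin{align}
\ip w{z^0-z^+}&\le\ip{c+A^\top y^+}{x^0-x^+}+\ip{b-Ax^+}{y^0-y^+}\notag\\
&\le\ip c{x^0}+\ip b{y^0}+\ip{y^+}{Ax^0-b}+\|x^+\|\dist(c+A^\top y^0,\K^*).\label{eq:start}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{prop:eb}.

\emph{Upper bounds.} Let $d_k=\dist_P(z^k,\Zs)$, $\rho_k=\|z^{k-1}-z^k\|_P$ and $w^k=P(z^{k-1}-z^k)$. By \eqref{eq:three} and \eqref{eq:retain}, both $\|z^k-\bz\|$ and $\rho_k$ are $O(\|z^0-\bz\|)$, and
\[
d_k^2+\rho_k^2\le d_{k-1}^2 .
\]
For each $z'\in\Zs$, all iterates from $z^k$ on lie within $O(\|z^{k-1}-z'\|_P)$ of $z'$. So once $d_k\to0$, the sequence converges to a solution $z^\infty$ with $\|z^k-z^\infty\|\lesssim d_{k-1}$. It therefore suffices to bound $d_k$.

Under (ii) we have $d_k\lesssim\|w^k\|\lesssim\rho_k$. So $d_k$ contracts by a constant factor at every step, which proves (iii).

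Under (i) alone, Proposition~\ref{prop:eb} gives $d_k\lesssim\omega(\rho_k)$. While $d_k>0$, this means $\rho_k\gtrsim d_k/\ell_k$, where $\ell_k=\log(1/d_k)\ge1$. Hence $\ell_k-\ell_{k-1}\gtrsim\ell_k^{-2}$, and
\[
\ell_k^3-\ell_{k-1}^3\ge\ell_k^2(\ell_k-\ell_{k-1})\gtrsim1 .
\]
This proves the rate in (b).

\emph{Necessity.} Let $z^0$ be near $\bz$ with $x^0\in\K$. The iterates are bounded, so the right side of \eqref{eq:start} is $O(\err(z^0))$. By \eqref{eq:three} with $z'=z^0$, each step increases $\|z^k-z^0\|_P^2$ by at most $O(\err(z^0))$. Together with \eqref{eq:norm}, this gives
\begin{equation}\label{eq:lower}
\dist(z^0,\Zs)\lesssim\dist(z^k,\Zs)+\sqrt{k\err(z^0)}\qquad(k\ge1).
\end{equation}
Under (iii), a large fixed $k$ lets us absorb the first term on the right. So $\dist^2(z^0,\Zs)\lesssim\err(z^0)$. Taking $y^0=\by$, and then $x^0=\bx$, proves (i) for every cone.

\emph{Part (c).} We may assume that $r$ is small. Let $\varphi(\epsilon)$ be the minimum of $\err(z)/\epsilon^2$ subject to $x\in\K$, $\|z-\bz\|\le r$ and $\dist(z,\Zs)=\epsilon$. This function is semialgebraic. Since (i) fails, it is defined and tends to zero along a sequence $\epsilon\to0$. It is thus defined for all small $\epsilon$, and \eqref{eq:puiseux} provides starting points with $\dist(z^0,\Zs)=\epsilon$ and $\err(z^0)=O(\epsilon^{2+\nu})$. Take $\epsilon$ to be a small multiple of $k^{-1/\nu}$. Then \eqref{eq:lower} gives $\dist(z^k,\Zs)\gtrsim\epsilon$.
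\end{proof}

\subsection{Extension: restarts and growth of higher order}

We use the restarted Halpern scheme of \cite{DLY}, but let the epoch lengths $n_i$ vary. Epoch $i\ge0$ starts from an anchor $z^{i,0}$ and computes
\[
z^{i,j}=\tfrac j{j+1}Tz^{i,j-1}+\tfrac1{j+1}z^{i,0}\quad(1\le j<n_i),\qquad z^{i+1,0}=Tz^{i,n_i-1}.
\]

\begin{thm}\label{thm:restart}
Let $\K$ be any closed convex cone, $\bz\in\ri\Zs$ and $m>2$. Growth of order $m$ holds at $\bz$ if and only if, for some $n\ge1$, the scheme with $n_i=\lceil n2^{(m-2)i}\rceil$ satisfies $\dist(z^{i,0},\Zs)\lesssim2^{-i}$ for all $i$ and all $z^{0,0}$ near $\bz$. In terms of the total number $k$ of steps, this rate is $O(k^{-1/(m-2)})$.
\end{thm}

\begin{proof}
By \eqref{eq:three} and convexity, all iterates satisfy $\|z^{i,j}-\bz\|_P\le\|z^{0,0}-\bz\|_P$. By \eqref{eq:retain}, their images under $T$ stay near $\bz$.

Lieder \cite[Theorem~2.1]{Lieder} proved that the $j$th Halpern iterate of a nonexpansive map on a Hilbert space has fixed-point residual at most $2/(j+1)$ times the distance from the anchor to any fixed point. By \eqref{eq:firm}, this applies to $T$ on the quotient by $\ker P$. With $D_i=\dist(z^{i,0},\Zs)$, growth of order $m$ and Proposition~\ref{prop:eb} then give
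\begin{equation}\label{eq:epoch}
D_{i+1}\lesssim\omega(D_i/n_i).
\end{equation}
If $D_i\le2^{-i}$, then $D_{i+1}\lesssim n^{-\gamma}2^{-i}$. So $D_i\le2^{-i}$ for all $i$ when $n$ is large.

Conversely, averaging does not increase the largest $P$-distance to $z^{0,0}$. Hence \eqref{eq:lower} holds for the anchors, with $k$ the total number of steps. For $x^{0,0}\in\K$ and $\epsilon=\err(z^{0,0})>0$, it gives $D_0\lesssim2^{-i}+(2^{(m-2)i}\epsilon)^{1/2}$. Choosing $2^{-i}$ within a factor two of $\epsilon^{1/m}$ gives $D_0^m\lesssim\epsilon$.
\end{proof}

\begin{rem}
For $m=2$, the same induction in \eqref{eq:epoch} works with $n_i=n(i+1)$ and $n$ large. Restarts thus improve the rate in Theorem~\ref{thm:main}(b) to $\exp(-\Omega(\sqrt k))$. For untwisted cones, a large constant epoch length gives a linear rate.
\end{rem}

\section{Necessity of the conditions in Theorem \ref{thm:main}}\label{sec:sharp}

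\subsection{A twisted cone in dimension four}

It is natural to ask whether the equivalence in Theorem~\ref{thm:main}(a) holds for every cone. To see that it does not, consider the closed convex cone
\[
\K=\big\{(a,t,p,q)\in\R^4:\ |p-\tau q|\le ae^{-\tau}+te^\tau\ \text{ for all }\tau\in\R\big\}
\]
and the program
\begin{equation}\label{eq:example}
\min\ t\quad\text{s.t.}\quad a=1,\ \ q=0,\ \ (a,t,p,q)\in\K .
\end{equation}

\begin{thm}\label{thm:example}
The program \eqref{eq:example} and its dual are strictly feasible. They have a unique solution $\bz$, at which SC and quadratic growth hold. For either method, every neighborhood of $\bz$ contains a nonempty open set of starting points for which
\[
\|z^k-\bz\|=\exp\big(-\Theta(k^{1/3})\big)\qquad(k\to\infty).
\]
\end{thm}

\begin{proof}
\emph{The two feasible sets.} Letting $\tau\to\pm\infty$ shows that $a,t\ge0$ on $\K$, and that $p=q=0$ if $at=0$. If $at>0$, shifting $\tau$ by $\tau_0=\frac12\log(a/t)$ turns the defining condition into
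\[
|p-\tau_0q-\tau q|\le2\sqrt{at}\cosh\tau\quad\text{for all }\tau .
\]
So the section $q=0$ of $\K$ is given by $|p|\le2\sqrt{at}$. Comparing $\tau$ with $-\tau$ gives $|q|\le\kappa\sqrt{at}$, where $\kappa=\min_{\tau>0}2\cosh(\tau)/\tau>1$. Every such $q$ occurs, with $p=\tau_0q$. In particular,
\begin{equation}\label{eq:curve}
x_r^\pm:=\big(1,\ r^2,\ \pm r\log(1/r),\ \pm r\big)\in\K\qquad(r>0).
\end{equation}
The dual slack is $(y_1,1,0,y_2)$. The two programs are therefore
\[
\min\{t:\ t\ge p^2/4\},\qquad\max\{-y_1:\ y_1\ge\kappa^2y_2^2/4\}.
\]
Their unique solution is $\bx=(1,0,0,0)$, $\by=0$, with $\bs=(0,1,0,0)$. The point $(1,1,0,0)$ is interior to both $\K$ and $\K^*$, so both programs are strictly feasible. Quadratic growth follows from Remark~\ref{rem:feasible}.

Clearly $\K\cap\bs^\perp=\R_+\bx$. If $(0,s_t,s_p,s_q)\in\K^*$, testing against $(1,r^2,\pm2r,0)$ as $r\to0$ gives $s_p=0$. Testing against $x_r^\pm$ then gives $s_q=0$. So $\K^*\cap\bx^\perp=\R_+\bs$, and SC holds. Theorem~\ref{thm:main}(b) gives the upper bound on $\|z^k-\bz\|$, and it remains to prove the lower bound.

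\emph{The inverse of $\F$ is nearly skew.} Let $z$ be near $\bz$, and let $w\in\F(z)$ satisfy $\|w\|\lesssim\rho$ with $\rho>0$ small. Put $L=\log(1/\rho)$. For some $s\in\K^*\cap x^\perp$,
\[
w=(w_1,\dots,w_6)=(y_1-s_a,\ 1-s_t,\ -s_p,\ y_2-s_q,\ 1-a,\ -q).
\]
By \eqref{eq:eb} and \eqref{eq:gap}, the nonnegative numbers $t$ and $s_a$ are $O(\rho^2)$. Taking $\tau=L$ in the definition of $\K$ gives $|p-Lq|\lesssim\rho$. Testing $s$ against $x_\rho^\pm$ gives $|Ls_p+s_q|\lesssim\rho$. Hence $p=-Lw_6+O(\rho)$ and $y_2=Lw_3+O(\rho)$, while the other coordinates of $z-\bz$ are $O(\rho)$. In other words,
\[
z-\bz=L\,Bw+O(\rho)
\]
for a fixed skew-symmetric matrix $B$.

For a run started near $\bz$, define
\[
h_k=P^{1/2}(z^k-\bz),\quad\Delta_k=h_{k-1}-h_k,\quad d_k=\|h_k\|,\quad\rho_k=\|\Delta_k\|,\quad L_k=\log(1/\rho_k).
\]
If $k\ge1$ and $d_k>0$, then $\rho_k>0$ by \eqref{eq:osm}. With the skew-symmetric matrix $S=P^{1/2}BP^{1/2}$, we then have
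\begin{equation}\label{eq:skew}
h_k=L_kS\Delta_k+O(\rho_k).
\end{equation}
By \eqref{eq:firm}, $\|\Delta_{k+1}-\Delta_k\|^2\le\rho_k^2-\rho_{k+1}^2$. In particular, $\rho_k$ is nonincreasing.

\emph{Steps are either short or shrinking.} Let $n\ge1$ and suppose $d_{k+n}>0$. Let $\Pi$ be the projection onto $\ker S=(\operatorname{range}S)^\perp$. By \eqref{eq:skew},
\[
\|(I-\Pi)\Delta_k\|\lesssim\frac{d_k+\rho_k}{L_k},\qquad\Big\|\sum_{j=k+1}^{k+n}\Pi\Delta_j\Big\|=\|\Pi(h_k-h_{k+n})\|\lesssim\rho_k .
\]
By Cauchy--Schwarz, $\|\Delta_j-\Delta_k\|^2\le n(\rho_k^2-\rho_{k+n}^2)$ for $k<j\le k+n$. So there is a constant $C_0$, independent of $n$, such that
\[
\rho_k\le C_0\frac{d_k+\rho_k}{L_k}+C_0\frac{\rho_k}n+\sqrt{n(\rho_k^2-\rho_{k+n}^2)} .
\]
Fix $n\ge4C_0$, and let $\vartheta=(1-\frac1{16n})^{1/2}$. Once $L_1\ge4C_0$, we obtain
\begin{equation}\label{eq:alt}
\rho_kL_k\le4C_0d_k\qquad\text{or}\qquad\rho_{k+n}\le\vartheta\rho_k .
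\end{equation}

\emph{A slow start.} Let $z^0=(x_r^+,0)$ with $r$ small. By \eqref{eq:start}, $\rho_1^2\le r^2+r\|y^1\|$. By \eqref{eq:norm}, $\|y^1\|\lesssim\rho_1+r$. Hence $\rho_1\lesssim r$, while \eqref{eq:norm} also gives $d_1\ge d_0-\rho_1\gtrsim r\log(1/r)$. So there is $M\ge8C_0$, independent of $r$, with $\rho_1L_1<Md_1$. Since $T$ is continuous, the same inequality holds on a neighborhood of $z^0$.

\emph{Slowness persists.} Suppose that $d_k>0$ and $\rho_kL_k\le Md_k$. If $r$ is small enough in terms of $n$ and $M$, then for $k\le j\le k+n$,
\[
d_j\ge d_k-n\rho_k\ge(1-nM/L_1)\,d_k\ge\sqrt\vartheta\,d_k\ge d_k/2 .
\]
The function $\rho\log(1/\rho)$ is increasing near $0$. In the first case of \eqref{eq:alt}, we get $\rho_{k+n}L_{k+n}\le4C_0d_k\le Md_{k+n}$. In the second case, again for small $r$,
\[
\rho_{k+n}L_{k+n}\le\vartheta\rho_k\big(L_k+\log(1/\vartheta)\big)\le\sqrt\vartheta\,\rho_kL_k\le Md_{k+n}.
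\]
By induction over blocks of length $n$, we have $0<\rho_kL_k\le2Md_k$ for every $k\ge1$.

In particular $\rho_k\le d_k$, so $L_k\ge\ell_k:=\log(1/d_k)$. By \eqref{eq:three} and the first bound in \eqref{eq:eb},
\[
d_{k-1}^2-d_k^2\lesssim\rho_k^2\lesssim d_k^2/\ell_k^2 .
\]
Therefore $\ell_k^3-\ell_{k-1}^3\le3\ell_k^2(\ell_k-\ell_{k-1})\lesssim1$. This gives $\|z^k-\bz\|\gtrsim d_k\ge\exp(-O(k^{1/3}))$.
\end{proof}

\begin{rem}
Replace $\K$ by the scaled second-order cone $\{p^2/4+q^2/\kappa^2\le at,\ a,t\ge0\}$. Both feasible sets and both objectives stay the same, and the convergence becomes linear. So over all cones, no condition on the feasible sets and objectives alone can characterize linear convergence.
\end{rem}

\subsection{Necessity of the relative interior}

We borrow an example from \cite[Section~4.2]{DLY}: minimize $0$ over $X\in\mathbb S^2_+$ subject to $X_{11}=1$ and $X_{22}=0$. Here $\Ys=\{0\}\times\R_+$. Quadratic growth holds at the boundary solution $(\operatorname{diag}(1,0),0)$, because $X_{12}^2\le X_{11}X_{22}$ and the dual is polyhedral. Start from $y^0=0$ and $X^0=vv^\top$ with $v=(1,\epsilon)^\top$. As in the previous proof, \eqref{eq:start} and \eqref{eq:norm} give $\rho_1\lesssim\epsilon^2$, while $\dist_P(z^0,\Zs)$ and $\dist(z^0,\Zs)$ are of order $\epsilon$. Since $\rho_k\le\rho_1$, condition (iii) fails at this solution.

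\section{Generalization: convex composite optimization}\label{sec:composite}

Let $f$ and $g$ be proper closed convex functions. The objectives of the associated Fenchel pair, both written for minimization, are
\[
\Phi(x)=f(x)+g(Ax),\qquad\Psi(y)=f^*(-A^\top y)+g^*(y).
\]
The saddle-point mapping is $\F_c(x,y)=(\partial f(x)+A^\top y,\ \partial g^*(y)-Ax)$.

\begin{cor}\label{cor:composite}
Suppose that $f$ and $g$ are semialgebraic and that $\Zs=\F_c^{-1}(0)$ is nonempty and bounded. Let $\bz\in\ri\Zs$. Then $\F_c$ is metrically subregular at $\bz$ if and only if
\[
\dist^2(x,\Xs)\lesssim\Phi(x)-\min\Phi,\qquad\dist^2(y,\Ys)\lesssim\Psi(y)-\min\Psi
\]
near $\bz$. In that case PDHG converges linearly near $\bz$.
\end{cor}

\begin{proof}
Assume the two growth bounds. Let $\phi(x,u)=f(x)+g(u)$, and let $\K$ be the closed cone generated by the points $(1,t,x,u)$ with $t\ge\phi(x,u)$. This cone is semialgebraic. Consider minimizing $t$ over $(a,t,x,u)\in\K$ subject to $a=1$ and $Ax-u=0$. The dual minimizes $y_0$ subject to $y_0\ge\Psi(y)$. The solution set of this conic pair is an affine copy of $\Zs$, and the pair has quadratic growth by Remark~\ref{rem:feasible}. By Propositions~\ref{prop:eb} and~\ref{prop:cones}, its saddle-point mapping is metrically subregular at the copy of $\bz$.

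Given $w=(w_x,w_y)\in\F_c(x,y)$, put $v=w_x-A^\top y$ and $u=Ax+w_y$. Then $(v,y)\in\partial\phi(x,u)$. With $y_0=\phi^*(v,y)$, the points $(1,\phi(x,u),x,u)\in\K$ and $(y_0,1,-v,-y)\in\K^*$ are orthogonal. Together with the multiplier $(y_0,y)$, they have a conic residual of norm $\|w\|$. As $(z,w)\to(\bz,0)$, the values $\phi(x,u)$ and $y_0$ tend to their optimal values, by lower semicontinuity and the subgradient inequality. So metric subregularity passes to $\F_c$. The linear rate follows from \eqref{eq:three} as before, since $P\succ0$.

Conversely, assume metric subregularity. For $z^0$ near $\bz$, let $z=(I+\F_c)^{-1}z^0$ and $w=z^0-z\in\F_c(z)$. Then $z$ is near $\bz$, so $\dist(z^0,\Zs)\lesssim\|w\|$. The subgradient and Fenchel--Young inequalities give $\|w\|^2=\ip w{z^0-z}\le\Phi(x^0)+\Psi(y^0)$. Since $\min\Phi+\min\Psi=0$, both growth bounds follow.
\end{proof}

\section{Conclusions}

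Near a relative-interior solution, local linear convergence of PDHG and ADMM is equivalent to quadratic growth of the primal and dual programs. This holds for all products of semialgebraic cones and cones of dimension at most three. For general cones, the same hypothesis gives the rate $\exp(-\Omega(k^{1/3}))$, which cannot be improved already in dimension four. Lemma~\ref{lem:nolog} is proved by contradiction, so we do not obtain an explicit contraction factor.

\begin{thebibliography}{99}
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CP} A.~Chambolle and T.~Pock, \emph{A first-order primal-dual algorithm for convex problems with applications to imaging}, J. Math. Imaging Vision 40 (2011).
\bibitem{CST} Y.~Cui, D.~Sun and K.-C.~Toh, \emph{On the R-superlinear convergence of the KKT residuals generated by the augmented Lagrangian method for convex composite conic programming}, Math. Program. 178 (2019).
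\bibitem{DSZ} C.~Ding, D.~Sun and L.~Zhang, \emph{Characterization of the robust isolated calmness for a class of conic programming problems}, SIAM J. Optim. 27 (2017).
\bibitem{DLY} L.~Ding, H.~Lu and J.~Yang, \emph{On the local linear convergence of operator splitting methods for conic programming}, arXiv:2608.16054.
\bibitem{DU} L.~Ding and M.~Udell, \emph{A strict complementarity approach to error bound and sensitivity of solution of conic programs}, Optim. Lett. 17 (2023).
\bibitem{DY} L.~Ding and J.~Yang, \emph{A triangular log-det PDHG for semidefinite programming: complementarity selection and global linear convergence}, arXiv:2611.03638.
\bibitem{GM} D.~Gabay and B.~Mercier, \emph{A dual algorithm for the solution of nonlinear variational problems via finite element approximation}, Comput. Math. Appl. 2 (1976).
\bibitem{HSZ} D.~Han, D.~Sun and L.~Zhang, \emph{Linear rate convergence of the alternating direction method of multipliers for convex composite quadratic and semi-definite programming}, arXiv:1508.02134.
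\bibitem{Jiang} X.~Jiang, \emph{Local linear convergence of the primal-dual hybrid gradient algorithm for semidefinite programming}, arXiv:2607.08035.
\bibitem{Kang} S.~Kang, \emph{Benign degeneracy for first-order methods in exact Boolean moment-SOS relaxations}, arXiv:2610.20270.
\bibitem{KJY} S.~Kang, X.~Jiang and H.~Yang, \emph{Local linear convergence of the alternating direction method of multipliers for semidefinite programming under strict complementarity}, Math. Program. (2026), arXiv:2503.20142.
\bibitem{LHLGY} H.~Li, Y.~Huang, H.~Liu, D.~Ge and Y.~Ye, \emph{GPU-accelerated conic quadratic programming with local linear convergence under strict complementarity}, arXiv:2608.09159.
\bibitem{LL} J.~Li and Q.~Li, \emph{Primal-dual error bounds and KKT metric subregularity in convex composite optimization}, arXiv:2610.08587.
\bibitem{LDZ} F.-Y.~Liao, L.~Ding and Y.~Zheng, \emph{Inexact augmented Lagrangian methods for conic programs: quadratic growth and linear convergence}, arXiv:2410.22683.
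\bibitem{Lieder} F.~Lieder, \emph{On the convergence rate of the Halpern-iteration}, Optim. Lett. 15 (2021).
\bibitem{LY} H.~Lu and J.~Yang, \emph{On a unified and simplified proof for the ergodic convergence rates of PPM, PDHG and ADMM}, preprint, 2023.
\bibitem{Sturm} J.~F.~Sturm, \emph{Error bounds for linear matrix inequalities}, SIAM J. Optim. 10 (2000).
\bibitem{Zygmund} A.~Zygmund, \emph{Smooth functions}, Duke Math. J. 12 (1945).
\end{thebibliography}

\end{document}
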